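\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title[The mixing criterion for matrix equilibrium states]{A short proof of the mixing criterion for matrix equilibrium states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An irreducible tuple of real matrices has a unique equilibrium state for each positive value of the parameter. Under the assumption that one of the matrices is invertible, I.~D. Morris showed that this measure fails to be mixing precisely when the matrices have a block cyclic form whose blocks give rise to distinct equilibrium states. We give a short proof of this theorem. The period is obtained from a zero-one law for the tail $\sigma$-algebra, and the blocks from a single minimisation of dimension. Invertibility is used only to show that the blocks have equal size, so the argument also characterises mixing when all of the matrices are singular.
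\end{abstract}
\maketitle

\section{Introduction}

Fix $N\geq 2$ and let $\sigma$ be the left shift on $\Sigma_N:=\{1,\ldots,N\}^{\mathbb{N}}$. We write $\mathcal{B}$ for the Borel $\sigma$-algebra of $\Sigma_N$ and $\mathcal{M}_\sigma$ for the set of $\sigma$-invariant probability measures on $\mathcal{B}$. If $w=w_1\cdots w_n$ is a word over $\{1,\ldots,N\}$ then $|w|:=n$ is its length and $[w]$ is the cylinder of sequences which begin with $w$. The equilibrium state of a H\"older continuous real-valued potential on $\Sigma_N$ is always mixing \cite{PaPo90}. For matrix-valued potentials this is no longer true, and the subject of this note is the way in which it can fail.

Given $\mathsf{A}=(A_1,\ldots,A_N)\in M_d(\mathbb{R})^N$, put $A_w:=A_{w_n}\cdots A_{w_1}$, the empty word giving the identity. For $s>0$ and $\nu\in\mathcal{M}_\sigma$ the \emph{pressure} and the \emph{top Lyapunov exponent} are
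\[P(\mathsf{A},s):=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\|A_w\|^s,\qquad
\Lambda(\mathsf{A},\nu):=\lim_{n\to\infty}\frac1n\int\log\|A_{x_1\cdots x_n}\|\,d\nu(x),\]
where $\|\cdot\|$ is the Euclidean operator norm. The variational principle of \cite{CaFeHu08} identifies $P(\mathsf{A},s)$ with the supremum over $\mathcal{M}_\sigma$ of the affine functional $\nu\mapsto h(\nu)+s\Lambda(\mathsf{A},\nu)$, where $h$ is the entropy. The maximising measures are the \emph{equilibrium states} of $(\mathsf{A},s)$.

A subspace is \emph{$\mathsf{A}$-invariant} if every $A_i$ maps it into itself, and $\mathsf{A}$ is \emph{irreducible} if $\{0\}$ and $\mathbb{R}^d$ are the only such subspaces. We call $\mathsf{A}$ \emph{nonzero} if some $A_i$ is nonzero; for irreducible tuples this is automatic when $d>1$. Apart from textbook facts, we shall rely only on the following basic theorem of D.-J. Feng and A. K\"aenm\"aki \cite{FeKa11}.

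\begin{theorem}[Feng--K\"aenm\"aki]\label{th:fk}
Let $\mathsf{A}\in M_d(\mathbb{R})^N$ and $s>0$.
\begin{enumerate}[(i)]
\item If $\mathsf{A}$ is nonzero and irreducible then $P(\mathsf{A},s)$ is finite and $(\mathsf{A},s)$ has exactly one equilibrium state $\mu$. This measure is ergodic, and for some $C>0$ and all words $w$
\begin{equation}\label{eq:gibbs}
C^{-1}\mu([w])\leq e^{-|w|P(\mathsf{A},s)}\|A_w\|^s\leq C\mu([w]).
\end{equation}
\item Suppose that $P(\mathsf{A},s)$ is finite and that $\mathbb{R}^d$ is a direct sum of nonzero $\mathsf{A}$-invariant subspaces on which $\mathsf{A}$ restricts to irreducible tuples $\mathsf{B}_1,\ldots,\mathsf{B}_r$. Then a measure is an ergodic equilibrium state of $(\mathsf{A},s)$ if and only if it is the unique equilibrium state of some $(\mathsf{B}_j,s)$ with $P(\mathsf{B}_j,s)=P(\mathsf{A},s)$.
\end{enumerate}
\end{theorem}

Feng and K\"aenm\"aki prove (ii) for block triangular tuples. The block diagonal case stated here is immediate from (i): the norm of a block diagonal matrix is comparable to the largest norm of its blocks, so $P(\mathsf{A},s)=\max_jP(\mathsf{B}_j,s)$ and, by the subadditive ergodic theorem, $\Lambda(\mathsf{A},\nu)=\max_j\Lambda(\mathsf{B}_j,\nu)$ for ergodic $\nu$.

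In \cite{Mo18} I.~D. Morris gave an example in which the measure $\mu$ of Theorem \ref{th:fk}(i) is not mixing, and proved that $\mu$ is mixing whenever it is totally ergodic. In \cite{Mo19} he used the latter result to characterise mixing when at least one $A_i$ is invertible, leaving open the case in which every $A_i$ is singular. Subsequent work \cite{Pi20,Mo21,MoPa22} has addressed stronger properties, such as $\psi$-mixing and the Bernoulli property. Our aim is to give a simpler proof of the characterisation in \cite{Mo19}, using neither of these two results of Morris. The proof turns out to cover the singular case as well.

To state the result, let $\mathsf{A}_n$ be the $N^n$-tuple $(A_w)_{|w|=n}$. Reading sequences in blocks of $n$ symbols identifies the shift on $\Sigma_{N^n}$ with the map $\sigma^n$ on $\Sigma_N$. We therefore regard equilibrium states of $(\mathsf{A}_n,s)$ as $\sigma^n$-invariant measures on $\Sigma_N$, and their ergodicity always refers to $\sigma^n$. Passing from $(\sigma,\mathsf{A})$ to $(\sigma^n,\mathsf{A}_n)$ multiplies pressure, entropy and Lyapunov exponent by $n$, so an equilibrium state of $(\mathsf{A},s)$ remains one for $(\mathsf{A}_n,s)$. Below, the index $j$ runs over $1,\ldots,\ell$ and is read modulo $\ell$.

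\begin{theorem}\label{th:main}
Let $\mathsf{A}\in M_d(\mathbb{R})^N$ be nonzero and irreducible, let $s>0$, and let $\mu$ be the equilibrium state of $(\mathsf{A},s)$. Then $\mu$ fails to be mixing if and only if there exist an integer $\ell>1$ and a splitting $\mathbb{R}^d=U_1\oplus\cdots\oplus U_\ell$ into nonzero subspaces such that:
\begin{enumerate}[(a)]
\item $A_iU_j\subseteq U_{j+1}$ for all $i$ and $j$;
\item for each $j$ the restriction $\mathsf{B}_j$ of $\mathsf{A}_\ell$ to $U_j$ is irreducible;
\item $(\mathsf{A}_\ell,s)$ has exactly $\ell$ distinct ergodic equilibrium states $\mu_1,\ldots,\mu_\ell$, where $\mu_j$ is the equilibrium state of $(\mathsf{B}_j,s)$, and $\mu=\frac1\ell\sum_{j=1}^\ell\mu_j$.
\end{enumerate}
In this situation $\mu$ is not ergodic with respect to $\sigma^\ell$. If in addition some $A_i$ is invertible, then all of the spaces $U_j$ have the same dimension $k$, and $k\ell=d$.
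\end{theorem}

If the columns of $X\in\mathrm{GL}_d(\mathbb{R})$ list bases of $U_1,\ldots,U_\ell$ in turn, then (a) says that
\[X^{-1}A_iX=\begin{pmatrix}
0&0&\cdots&0&A_i^{(\ell)}\\
A_i^{(1)}&0&\cdots&0&0\\
0&A_i^{(2)}&\cdots&0&0\\
\vdots&\vdots&\ddots&\vdots&\vdots\\
0&0&\cdots&A_i^{(\ell-1)}&0
\end{pmatrix},\]
where $A_i^{(j)}$ represents $A_i\colon U_j\to U_{j+1}$. Each $X^{-1}A_{i_\ell}\cdots A_{i_1}X$ is then block diagonal with $j$-th block $A_{i_\ell}^{(j+\ell-1)}\cdots A_{i_2}^{(j+1)}A_{i_1}^{(j)}$, and these blocks represent the tuple $\mathsf{B}_j$. When some $A_i$ is invertible every block is $k\times k$, and Theorem \ref{th:main} is exactly the main theorem of \cite{Mo19}. Otherwise the blocks may differ in size. For example, the irreducible pair
\[A_1=\begin{pmatrix}0&1&2\\2&0&0\\1&0&0\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&2&1\\1&0&0\\2&0&0\end{pmatrix},\]
whose equilibrium states are shown in \cite{Mo19} not to be mixing, fits Theorem \ref{th:main} with $\ell=2$, $U_1=\mathbb{R}e_1$ and $U_2=\mathbb{R}e_2\oplus\mathbb{R}e_3$.

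Theorem \ref{th:main} also gives the following corollary, which is due to Morris \cite{Mo19} when one of the matrices is invertible.

\begin{corollary}\label{co:main}
For $\mathsf{A}$, $s$ and $\mu$ as in Theorem \ref{th:main}, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mu$ is mixing;
\item $\mu$ is ergodic with respect to each of $\sigma,\sigma^2,\ldots,\sigma^d$;
\item the equilibrium state of $(\mathsf{A},t)$ is mixing for all $t>0$.
\end{enumerate}
If some $A_i$ is invertible then it is enough in (ii) to consider $\sigma^d$.
\end{corollary}

Let us compare the two proofs. Morris first passes from the failure of mixing to the failure of total ergodicity \cite[Theorem 5(ii)]{Mo18}, by an argument of Ornstein \cite{Or72} involving eigenfunctions, irrational rotations and limits of self-joinings. He then takes the least $n$ for which $\sigma^n$ is not ergodic and studies the action of $\sigma$ on the equilibrium states of $(\mathsf{A}_n,s)$. Finally he builds the splitting one summand at a time, using the invertible matrix to control dimensions. Along the way four integers are defined separately and then shown to be equal.

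In our proof there is just one integer, the number $\ell$ of atoms of the tail $\sigma$-algebra. These atoms supply $\ell$ ergodic equilibrium states of $(\mathsf{A}_\ell,s)$ at once. A minimisation supplies $\ell$ subspaces which span $\mathbb{R}^d$ and on which $\mathsf{A}_\ell$ acts irreducibly. We do not need to construct them so as to be independent: were their sum not direct, there would be too few blocks to account for the $\ell$ measures.

The individual ingredients have precedents. The inequality \eqref{eq:sub} below is essentially the starting point of the proof of \cite[Theorem 5(ii)]{Mo18}. Spreading an $\mathsf{A}_\ell$-invariant subspace by shorter products, and counting equilibrium states against blocks by means of Theorem \ref{th:fk}(ii), are both ideas from \cite{Mo19}. Our first step is a variant of Kolmogorov's zero-one law, and conclusions of this kind are well known for stationary processes; see \cite{Br83,Be86} and \cite[Proposition 12.1]{Zw18}. Our second step is an elementary case of Clifford theory for graded rings (compare \cite{Gr85}), and a similar minimisation over sequences of subspaces is used for invertible matrices in \cite{MoPa22}. What we contribute is the way in which these steps are combined.

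\section{Proof of Theorem \ref{th:main}}

If (c) holds with $\ell>1$ then $\mu$ is a nontrivial convex combination of distinct $\sigma^\ell$-invariant measures. Hence it is not ergodic for $\sigma^\ell$, and so it is not mixing. For the rest of this section we assume that $\mu$ is not mixing.

The first step is to find $\ell$ and the measures $\mu_j$. By \eqref{eq:gibbs} and the inequality $\|A_{uv}\|\leq\|A_u\|\|A_v\|$, all words $u$ and $v$ satisfy
\begin{equation}\label{eq:sub}
\mu([uv])\leq K\mu([u])\mu([v]),\qquad\text{where }K:=C^3.
\end{equation}
We shall twice use the fact that an inequality between two finite measures which holds on cylinders holds on all Borel sets. (Open sets are countable disjoint unions of cylinders, and the measures are outer regular.) First, fixing $u$ in \eqref{eq:sub}, we obtain
\[\mu\bigl([u]\cap\sigma^{-|u|}Y\bigr)\leq K\mu([u])\mu(Y)\qquad\text{for all }Y\in\mathcal{B}.\]
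Now let $E$ belong to the tail $\sigma$-algebra $\mathcal{T}:=\bigcap_{n\geq0}\sigma^{-n}\mathcal{B}$. Whatever the length of $u$, we can write $E=\sigma^{-|u|}Y$ with $\mu(Y)=\mu(E)$. Thus $\mu([u]\cap E)\leq K\mu([u])\mu(E)$ for every $u$. By the same fact we may replace $[u]$ here by any Borel set, and choosing $E$ itself gives $\mu(E)\leq K\mu(E)^2$. Every tail set of positive measure therefore has measure at least $1/K$.

Consequently there is a partition $E_1,\ldots,E_\ell$ of $\Sigma_N$ into the largest possible number $\ell$ of tail sets of positive measure. By maximality, every tail set is a union of some of the $E_j$ up to a null set. If $\ell$ were $1$ then $\mathcal{T}$ would be trivial, and the reverse martingale theorem would give, for all $Y,Z\in\mathcal{B}$,
\[\bigl|\mu(Z\cap\sigma^{-n}Y)-\mu(Z)\mu(Y)\bigr|\leq\bigl\|\mathbb{E}(\mathbf{1}_Z\mid\sigma^{-n}\mathcal{B})-\mu(Z)\bigr\|_{L^1(\mu)}\longrightarrow0.\]
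As $\mu$ is not mixing, $\ell>1$. The sets $\sigma^{-1}E_j$ also form a partition into $\ell$ tail sets of positive measure, so up to null sets $\sigma^{-1}$ permutes the $E_j$. Since $\mu$ is ergodic, this permutation is a single cycle. Hence $\mu(E_j)=1/\ell$ and $\sigma^{-\ell}E_j=E_j$ up to a null set, and the measures
\[\mu_j:=\ell\,\mu(\,\cdot\cap E_j)\]
are distinct $\sigma^\ell$-invariant probability measures with average $\mu$. Each is ergodic for $\sigma^\ell$, because a Borel set $F$ with $\sigma^{-\ell}F=F$ belongs to $\mathcal{T}$. Moreover, their average $\mu$ maximises the affine functional which defines the equilibrium states of $(\mathsf{A}_\ell,s)$, so each $\mu_j$ maximises it too. We have found $\ell$ distinct ergodic equilibrium states of $(\mathsf{A}_\ell,s)$.

The second step is to find the subspaces. Call a family $(U_1,\ldots,U_\ell)$ of subspaces of $\mathbb{R}^d$ \emph{cyclic} if its members are not all zero and it satisfies (a). The family $(\mathbb{R}^d,\ldots,\mathbb{R}^d)$ is cyclic, so we may choose a cyclic family which minimises $\sum_j\dim U_j$. Each $U_j$ is $\mathsf{A}_\ell$-invariant. The space $U_1+\cdots+U_\ell$ is nonzero and $\mathsf{A}$-invariant, so it equals $\mathbb{R}^d$. We claim that no $U_j$ has an $\mathsf{A}_\ell$-invariant subspace other than $\{0\}$ and itself. Indeed, if $W\subseteq U_j$ is nonzero and $\mathsf{A}_\ell$-invariant, then the spaces
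\[W_{j+r}:=\sum_{|w|=r}A_wW\subseteq U_{j+r},\qquad 0\leq r<\ell,\]
form a cyclic family, and minimality forces $W=W_j=U_j$.

The last step is to count. Let $J\subseteq\{1,\ldots,\ell\}$ be a minimal set such that $\sum_{j\in J}U_j=\mathbb{R}^d$. For $j\in J$ the intersection of $U_j$ with $\sum_{m\in J\setminus\{j\}}U_m$ is $\mathsf{A}_\ell$-invariant, and it is a proper subspace of $U_j$ because $J$ is minimal. By the claim it is zero. So $\mathbb{R}^d=\bigoplus_{j\in J}U_j$, the summands are nonzero, and $\mathsf{A}_\ell$ restricts to an irreducible tuple $\mathsf{B}_j$ on each of them. By Theorem \ref{th:fk}(ii), every ergodic equilibrium state of $(\mathsf{A}_\ell,s)$ is the unique equilibrium state of some $(\mathsf{B}_j,s)$ with $j\in J$. There are thus at most $|J|\leq\ell$ of them, and we have already found $\ell$. It follows that $J=\{1,\ldots,\ell\}$, that $\mu_1,\ldots,\mu_\ell$ are the only ergodic equilibrium states, and that they correspond bijectively to the tuples $\mathsf{B}_j$. After renumbering the measures we have (a), (b) and (c).

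Finally, if some $A_i$ is invertible then it maps each $U_j$ injectively into $U_{j+1}$. Hence $\dim U_1\leq\cdots\leq\dim U_\ell\leq\dim U_1$, and the common dimension $k$ satisfies $k\ell=d$. \qed

\section{Proof of Corollary \ref{co:main}}

A mixing measure is ergodic for every power of $\sigma$. If $\mu$ is not mixing then by Theorem \ref{th:main} it is not ergodic for $\sigma^\ell$, where $\ell\leq d$. When some $A_i$ is invertible $\ell$ divides $d$, so $\mu$ is not ergodic for $\sigma^d$ either. This proves the equivalence of (i) and (ii), together with the final assertion.

Since $s$ is arbitrary, the equivalence of (i) and (iii) will follow if we rule out the possibility that $\mu$ is not mixing while, for some $t>0$, the equilibrium state $\nu$ of $(\mathsf{A},t)$ is mixing. Suppose that this occurs, and let $\ell$, $U_j$, $\mathsf{B}_j$ and $\mu_j$ be given by Theorem \ref{th:main} for the parameter $s$. The measure $\nu$ is an ergodic equilibrium state of $(\mathsf{A}_\ell,t)$. By Theorem \ref{th:fk}(ii) it is the equilibrium state of some $(\mathsf{B}_j,t)$ with $P(\mathsf{B}_j,t)=\ell P(\mathsf{A},t)$. Thus $\nu$ satisfies \eqref{eq:gibbs} both for $(\mathsf{A},t)$ and for $(\mathsf{B}_j,t)$. Comparing the two inequalities gives a constant $K_1$ such that
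\[\|A_w\|\leq K_1\bigl\|A_w|_{U_j}\bigr\|\qquad\text{whenever $\ell$ divides $|w|$.}\]
This estimate does not involve the parameter. Raising it to the power $s$, and using \eqref{eq:gibbs} for $(\mathsf{A},s)$ and $(\mathsf{B}_j,s)$ together with $P(\mathsf{B}_j,s)\leq\ell P(\mathsf{A},s)$, we obtain a constant $K_2$ such that $\mu([w])\leq K_2\mu_j([w])$ for the same words. Every cylinder is a finite disjoint union of such cylinders $[w]$, so $\mu\leq K_2\mu_j$ on $\mathcal{B}$. But then $\mu_{j+1}\leq\ell\mu\leq\ell K_2\mu_j$, which is impossible because distinct ergodic measures are mutually singular. \qed

\end{document}
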